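\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Pj}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{\bf Monodromy and exceptional divisors on the Kummer varieties of simply laced root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an abelian surface and $Q$ an irreducible simply laced root lattice with Weyl group $W$. The $\Q$-factorial terminalization of $(A\otimes Q)/W$ is a generalized Kummer variety in type $A$, and a singular symplectic variety in types $D$ and $E$. In the singular cases we compute its monodromy group and classify the exceptional classes, which gives the movable cones of all its projective deformations. We also show that the flops of its natural Lagrangian fibration are governed by the degrees of $W$.
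\end{abstract}

\section{Introduction}
\subsection{Motivations and main results}
The global Torelli theorem and the cone theorems are now available for singular symplectic varieties \cite{BL,LMP}. To use them on a given deformation class, one has to know its monodromy group and the classes of its exceptional divisors. For generalized Kummer varieties, the first problem was solved by Markman and Mongardi \cite{Mar23,Mon} and the second by Yoshioka \cite{Yos}. Among singular varieties, the monodromy is known for moduli spaces of sheaves \cite{OPR,Bue}, and the walls and the monodromy are known for orbifolds of Nikulin type \cite{MR,BMM}.

Generalized Kummer varieties belong to a family indexed by root systems. Let $\Phi$ be an irreducible simply laced root system of rank $r\geq2$, with root lattice $Q$, Weyl group $W$ and Coxeter number $h$. For an abelian surface $A$, the quotient $X=(A\otimes Q)/W$ is the main component of the moduli space of flat bundles on $A$ for the simply connected compact group of type $\Phi$. We call its $\Q$-factorial terminalization $Y=Y_\Phi(A)$ the \emph{Kummer variety of $\Phi$}. In type $A_r$ it is the generalized Kummer variety of dimension $2r$. Bryan, Donagi and Leung \cite{BDL} showed that it is singular in types $D$ and $E$. To our knowledge, neither problem has been solved in these types, and in type $E$ no description of $Y$ by moduli of sheaves is known. We solve both problems.

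The relevant lattice is (Proposition \ref{lattice})
$$\Lambda:=H^2(Y_{\rm reg},\Z)/{\rm torsion}=H^2(A,\Z)\oplus\Z\delta\simeq U^3\oplus(-2h).$$
An isometry $g$ acts on $\Lambda^*/\Lambda\simeq\Z/2h$ as multiplication by a unit $u(g)$. We put $\kappa(g):=\det(g)u(g)$.

\begin{thm}\label{mainmon}
We have $\Mon^2(Y)=\{g\in O^+(\Lambda)\mid\kappa(g)\in K_\Phi\}$, where $K_\Phi\subset(\Z/2h)^\times$ is the following subgroup.
$$\begin{array}{c|cccccc}
\Phi&A_r&D_r,\ r\text{ odd}&D_r,\ r\text{ even}&E_6&E_7&E_8\\\hline
h&r+1&2r-2&2r-2&12&18&30\\
K_\Phi&\{1\}&\{1\}&\{1,h-1\}&\{1,7\}&\{1,17\}&\{1,11,19,29\}
\end{array}$$
In type $E$, the monodromy group has index two in $O^+(\Lambda)$.
\end{thm}

The first column is the theorem of Markman and Mongardi. The next result describes the classes which cut out the movable cone (Definition \ref{defwall}). Let $e,f$ be the standard basis of a copy of $U$, and let $H_d:=e+df$.

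\begin{thm}\label{mainexc}
Let $v=H-j\delta\in\Lambda$ be primitive, with $H\in U^3$ and $q(v)<0$.
\begin{itemize}
\item[(i)] In type $E$, the class $v$ is exceptional if and only if it is reflective and $q(v)\neq-2$. The monodromy orbits of such classes are represented by $\delta$, $he-\delta$ and
$$\begin{array}{ll}
3H_1-\delta&\text{in type }E_6,\\
4H_1-\delta,\quad 2H_4-\delta&\text{in type }E_7,\\
5H_1-\delta,\quad 3H_3-\delta,\quad 2H_7-\delta&\text{in type }E_8.
\end{array}$$
\item[(ii)] In type $D_r$, the class $v$ is exceptional if and only if either $q(v)=-4$ and $2\mid H$, or $q(v)=-2h$, $h\mid H$ and $j\equiv\pm1\pmod{r-1}$.
\end{itemize}
\end{thm}

The upper bound in Theorem \ref{mainmon} relies on a result about walls, in which the degrees of the basic invariants of $W$ appear. We set
$$z(d,m):=H_d-\tfrac{m}{2h}\delta\in\Lambda^*.$$

\begin{thm}\label{mainwall}
\begin{itemize}
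\item[(i)] A wall class $z$ which is primitive in $\Lambda^*$ is monodromy equivalent to some $z(d,m)$ with $d\geq0$ and $1\leq m\leq h$. In particular $q(z)\geq-h/2$, and this bound is attained.
\item[(ii)] For $m\geq1$, the class $z(0,m)$ is a wall class if and only if $m$ divides a degree of $W$.
\end{itemize}
\end{thm}

\begin{rmk}
The classes in (ii) account for all the flops over the base of the Lagrangian fibration $Y_\Phi(E\times E')\to(E'\otimes Q)/W$, where $E$ and $E'$ are general elliptic curves. Finitely many non-reflective negative classes $z(d,m)$ with $d>0$ remain in (i), and we do not decide which of them are walls. Thus we obtain all the movable cones, but not all the ample cones.
\end{rmk}

\begin{rmk}
The condition in (ii) also describes the singular parameters of Dunkl operators \cite{DJO}. In type $E$, the groups $K_\Phi$ coincide with groups of Atkin--Lehner involutions that occur in umbral moonshine \cite{CDH}. Neither observation is used below.
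\end{rmk}

\subsection{Organization of the paper and sketch of the proof}
Section \ref{reminders} states the general results that we need, and Section \ref{construction} computes the lattice. Section \ref{first} treats products of elliptic curves. In Section \ref{special} we construct the divisors of Theorem \ref{mainexc} (i) other than $\delta$ and $he-\delta$. All but one are zero loci of anti-invariant theta functions. The remaining one, in type $E_7$, is swept out by Galois covers of $\Pj^1$. In Section \ref{orbits} we list the orbits of the group generated by the known monodromy operators. The technique of testing one class in each orbit on a special surface is used in \cite{AV22,MR}. In Section \ref{walls} we detect walls as the points where an asymptotic order of vanishing fails to be linear. Section \ref{end} concludes the proofs, with walls bounding the monodromy from above as in \cite{Mon}. Section \ref{appl} contains two applications.

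\subsection{Notation and conventions}
\begin{itemize}
\item The form on $Q$ is $\la\,,\ra$, roots have square $2$, and $P:=Q^*$. We have $|\Phi|=rh$ and $\sum_{\alpha>0}\la\alpha,x\ra^2=h\la x,x\ra$. Since $r\geq2$, every root pairs to $1$ with another root. Hence roots are primitive in $P$.
\item The Beauville--Bogomolov form is $q$, with bilinear form $(\,,)$. The reflection in $v$ is $R_v$. A primitive $v\in\Lambda$ is \emph{reflective} if $q(v)<0$ and $R_v(\Lambda)=\Lambda$, that is, if $q(v)<0$ divides $2(v,x)$ for all $x\in\Lambda$.
\item $O^+$ is the group of isometries preserving the orientation of positive three-spaces, and $SO^+$ is its subgroup of determinant one. All families are locally trivial.
\end{itemize}

\section{Reminders on primitive symplectic varieties}\label{reminders}
In this section $Y$ and $Y'$ are projective, $\Q$-factorial, terminal primitive symplectic varieties with $b_2\geq5$. The group $\Mon^2(Y)$ consists of the parallel transport operators from $Y$ to itself. It preserves the orientation of positive three-spaces. A locally trivial family is real analytically trivial locally on the base \cite[Proposition 5.1]{AV21}, so parallel transport also acts on $H^2(Y_{\rm reg},\Z)$.

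A \emph{prime exceptional divisor} is a prime divisor of negative square. Distinct prime divisors pair non-negatively. Hence an effective divisor of negative square has a prime exceptional component.

\begin{defi}\label{defwall}
Let $z\in H^2(Y,\Q)$ with $q(z)<0$. It is \emph{exceptional} if a parallel transport operator sends it to a multiple of a prime exceptional divisor on some $Y'$. It is a \emph{wall class} if a parallel transport operator sends it to a class of type $(1,1)$ orthogonal to a facet of the nef cone of some $Y'$.
\end{defi}

\begin{thm}[{\cite{BL}, \cite[Theorem 3.10 and Sections 4--7]{LMP}}]\label{general}
\
\begin{itemize}
\item[(i)] $Y$ and $Y'$ are birational if and only if some parallel transport operator between them is a Hodge isometry. Such an operator comes from an isomorphism if it maps an ample class to an ample class.
\item[(ii)] The reflection in an exceptional class is a monodromy operator.
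\item[(iii)] The hyperplanes orthogonal to the exceptional classes of type $(1,1)$ cut the positive cone of $\NS(Y)_\R$ into chambers. One of them is the interior $\Mov^\circ(Y)$ of the movable cone, and its facets are orthogonal to the prime exceptional divisors. The reflections in these divisors generate a group which is transitive on the chambers.
\item[(iv)] Exceptional classes are wall classes. The hyperplanes orthogonal to the wall classes of type $(1,1)$ cut $\Mov^\circ(Y)$ into the ample cones of the minimal models of $Y$.
\end{itemize}
\end{thm}

The following result is only needed for Theorem \ref{mainexc} (ii).

\begin{thm}[{\cite{Mar13}, \cite[Theorem 12.3]{BM}}]\label{K3}
Let $S$ be a projective K3 surface. A primitive class $w=C-j\delta_S$ in $H^2(S^{[r]},\Z)=H^2(S,\Z)\oplus\Z\delta_S$ is exceptional if and only if either $w^2=-2$, or $w^2=2-2r$, $(r-1)\mid C$ and $j\equiv\pm1\pmod{r-1}$. If it is exceptional and of type $(1,1)$, then $w$ or $-w$ is $\Q$-effective.
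\end{thm}

In terms of the Mukai vector $\mathbf v=(1,0,1-r)$, the second case says that one of $(\mathbf v\pm w)/(r-1)$ is an integral isotropic vector.

\section{The Kummer variety of a root system}\label{construction}
\subsection{Construction}
Let $T:=A\otimes Q$ and $X:=T/W$. A root $\alpha$ defines a surjection $T\to A$. Its kernel $T_\alpha$ is connected and is the fixed locus of the reflection $s_\alpha$. There is no non-zero invariant holomorphic $1$-form on $T$, and the invariant holomorphic $2$-forms are the multiples of a symplectic form. So $X$ is primitive symplectic.

Let $\rho:Y\to X$ be a $\Q$-factorial terminalization \cite[Corollary 1.4.3]{BCHM}. The crepant divisors over a quotient singularity correspond to the conjugacy classes of elements of age one \cite{IR}, which here are the reflections. Hence $\rho$ has a single exceptional divisor $\Sigma$. As $X$ is $\Q$-factorial, $-\Sigma$ is $\rho$-ample. Therefore
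\begin{equation}\label{proj}
Y=\operatorname{Proj}_X\bigoplus_{k\geq0}\mathcal I_k,
\end{equation}
where $\mathcal I_k$ is the sheaf of invariant functions vanishing to order at least $2k$ along all the $T_\alpha$.

Let $T^\circ\subset T$ be the set of points whose stabilizer is trivial or generated by one reflection, and let $\widetilde T$ be its blow-up along the $T_\alpha$. Then $Y^\circ:=\widetilde T/W$ is a smooth open subset of $Y$, whose complement has codimension at least two. The sign character of $W$ defines a double cover of $Y^\circ$ branched along $\Sigma$, hence a class $\delta\in H^2(Y^\circ,\Z)$ with $2\delta=\Sigma$.

\subsection{The lattice}
The invariant classes in $H^2(T,\Z)=\bigwedge^2(H^1(A,\Z)\otimes P)$ are the classes $H_T:=H\otimes\la\,,\ra$ with $H\in H^2(A,\Z)$. We write $H$ also for the corresponding rational class on $X$ and for its pull-back to $Y$. We will constantly use the following dictionary, which one reads off on $\widetilde T$.
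\begin{quote}
$(*)$ The effective divisors on $Y$ of class $H-j\delta$ which do not contain $\Sigma$ correspond to the $W$-invariant effective divisors on $T$ of class $H_T$ with multiplicity $j$ along the $T_\alpha$.
\end{quote}

\begin{prop}\label{lattice}
We have $\Lambda=H^2(A,\Z)\oplus\Z\delta$ and $H^2(Y,\Q)=\Lambda_\Q$. The sum is orthogonal, and $q$ can be normalized so that it extends the intersection form of $A$. Then $q(\delta)=-2h$.
\end{prop}

\begin{proof}
We have $H^2(Y_{\rm reg},\Z)=H^2(Y^\circ,\Z)$. If $H=u\wedge v$, then $H_T$ is the class of the pull-back, by $(u,v)$, of the topological line bundle on $(Q_\R/Q)^2$ defined by $\la\,,\ra$. This bundle is $W$-equivariant, with trivial action over the origin. As $T_\alpha$ is connected, $s_\alpha$ acts trivially on the fibers over $T_\alpha$, so the bundle descends to $Y^\circ$. Hence $H^2(A,\Z)\subset\Lambda$.

Conversely, let $x\in H^2(Y^\circ,\Z)$. The $W$-cover of $Y^\circ\smallsetminus\Sigma$ has the same $H^2$ as $T$. After subtracting a class of $H^2(A,\Z)$, we may thus assume that $x$ is torsion on $Y^\circ\smallsetminus\Sigma$. The fundamental group of this open set is $H_1(T,\Z)\rtimes W$. Its abelianization is $\Z/2$, because the vectors $y-s_\alpha y$ generate $Q$. So the only non-zero torsion class is the restriction of $\delta$, and $x\in\Z\delta$.

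The map $H^2(Y,\Q)\to\Lambda_\Q$ is therefore onto. It is injective by the negativity lemma, since $Y$ has rational singularities and $H^2(Y,\Q)$ injects into the cohomology of a resolution.

The Fujiki relation says that $\int x^{2r}$ is a constant multiple of $q(x)^r$. If $H^2=2d$, then $H_T^{2r}=(2r)!\,d^r\det(Q)^2$, which gives the normalization. Orthogonality follows from $\int H^{2r-1}\delta=0$. The lattice $Q\cap\alpha^\perp$ has determinant $2\det(Q)$. Hence, for $H$ ample,
$$\frac{q(\delta)}{(2r-1)2d}=\frac{\int H^{2r-2}\delta^2}{\int H^{2r}}
=-\frac{\sum_{\alpha>0}H_T^{2r-2}\cdot T_\alpha}{H_T^{2r}}
=-\frac{rh}{2}\cdot\frac{4\,(2r-2)!}{(2r)!\,d}.$$
This gives $q(\delta)=-2h$.
\end{proof}

In particular $b_2(Y)=7$, so Theorem \ref{general} applies. Moreover $\Mon^2(Y)\subset O^+(\Lambda)$, and every exceptional class is proportional to a reflective vector.

\subsection{Monodromy operators inherited from the abelian surface}
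\begin{prop}\label{inherited}
For fixed $\Phi$, all the $Y_\Phi(A)$ are deformation equivalent. The group $\Mon^2(Y)$ contains $SO^+(U^3)$, acting trivially on $\delta$.
\end{prop}

\begin{proof}
The complex structures on $\R^4/\Z^4$ with a given orientation form a connected complex manifold. Formula \eqref{proj} makes sense for each of them. Near a point $x\in T$ it depends only on the linear action of the stabilizer of $x$ on $\C^2\otimes Q$. So it defines a locally trivial family, in which $\delta$ is flat. An element of $SL_4(\Z)$ identifies two fibers of this family, and thus gives a monodromy operator. The image of $SL_4(\Z)$ in $O(U^3)$ is $SO^+(U^3)$ by \cite{Bor}.
\end{proof}

By the theory of elementary divisors, $SL_4(\Z)$ is transitive on the primitive vectors of $U^3$ of a given square.

\section{A first example: products of elliptic curves}\label{first}
Let $A=E\times E'$. We take for $f$ and $e$ the pull-backs of the class of a point from $E$ and from $E'$ respectively.

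\begin{prop}\label{elliptic}
\begin{itemize}
\item[(i)] The classes $\delta$ and $he-\delta$ are exceptional.
\item[(ii)] If $d<0$, then $z(d,m)$ is not a wall class.
\item[(iii)] The reflection $R_{e-f}$ is not a monodromy operator.
\end{itemize}
\end{prop}

\begin{proof}
(i) The divisor $\Sigma$ is prime. The divisor $\sum_{\alpha>0}\alpha^{-1}(E\times0)$ on $T$ has class $he_T$ and multiplicity one along each $T_\alpha$, and $W$ permutes its components transitively. By $(*)$ it gives a prime divisor of class $he-\delta$.

(ii) The class $e-df$ is ample on $X$. For small $\varepsilon>0$, the class $e-df+\varepsilon(mf-\delta)$ is ample on $Y$, and it is orthogonal to $z(d,m)$.

(iii) This reflection is a Hodge isometry fixing the ample class $e+f-\varepsilon\delta$. If it were a monodromy operator, it would come from an automorphism of $Y$. This automorphism fixes $e+f$, so it descends to $X$. It lifts to $T$, because $H_1(T,\Z)$ is the unique maximal abelian normal subgroup of the crystallographic group $\pi_1(X_{\rm reg})$.

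The linear part of the lift acts on $H_1(A,\R)\otimes Q$ and normalizes $W$. Since $Q_\R$ is absolutely irreducible, it has the form $a\otimes\gamma$ with $a\in GL_4(\R)$ and $\gamma\in O(Q_\R)$. So it acts on the classes $H_T$ through $\bigwedge^2a$. This map multiplies the intersection form by $\det a$ and has determinant $(\det a)^3$. It cannot be an isometry of determinant $-1$.
\end{proof}

\section{In search of exceptional divisors in special examples}\label{special}
\subsection{Anti-invariant theta functions}
In each column of the following table, $\Phi'\subset\Phi$ is the subsystem obtained by deleting a node of mark $k$ from the extended Dynkin diagram.
\begin{equation}\label{table}
\begin{array}{c|cccccc}
\Phi&D_{2s}&E_6&E_7&E_8&E_8&E_8\\\hline
\Phi'&2D_s&3A_2&A_7&2A_4&A_8&D_8\\
k&2&3&2&5&3&2\\
d&s-1&1&4&1&3&7
\end{array}
\end{equation}
Every component of $\Phi'$ has Coxeter number $kd$, and $h-k^2d=k$. In particular $q(kH_d-\delta)=-2k$.

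The half-sum $\rho'$ of the positive roots of $\Phi'$ lies in $P$. For odd $k$ this holds because $\Z\Phi'$ has index $k$ in $Q$ and $2\rho'\in Q$. For $2D_s$, the vector $\rho'$ has integer coordinates. For $D_8$, we have $\rho'=(7,6,\dots,0)\in\Z\Phi'$. For $A_7$, the lattice $Q$ is generated by $\Phi'$ and its fourth fundamental weight, which pairs to $8$ with $\rho'$.

\begin{prop}\label{theta}
Let $k$ and $d$ be as in \eqref{table}, and assume $\NS(A)=\Z H_d$ with $H_d$ ample. Then $kH_d-\delta$ is proportional to a prime exceptional divisor.
\end{prop}

\begin{proof}
The polarization $kH_d$ has type $(k,kd)$. Let $\tau$ be a corresponding period matrix. A line bundle of class $k(H_d)_T$ has a basis of sections
$$\theta_\lambda(x)=\sum_{(\mu_1,\mu_2)\in\lambda+Q^2}\exp\Big(\pi i\sum_{a,b}\tau_{ab}\la\mu_a,\mu_b\ra+2\pi i\sum_a\la\mu_a,x_a\ra\Big),
\qquad\lambda\in\big(\tfrac1kP\times\tfrac1{kd}P\big)/Q^2,$$
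and $W$ permutes this basis. Take $\lambda=(\omega/k,\rho'/kd)$, where $\omega$ is the fundamental weight of the deleted node.

We claim that every $w\in W$ fixing $\lambda$ modulo $Q^2$ has determinant one. Stabilizers in the affine Weyl group are generated by reflections, so the first component of $\lambda$ gives $w\in W(\Phi')$. Write $w\lambda_2=\lambda_2+\gamma$ with $\gamma\in Q$. The map $x\mapsto wx-\gamma$ belongs to the extended affine Weyl group of $\Phi'$. It fixes $\lambda_2$, which is interior to the fundamental alcove, so it has length zero. The parity of the length is a character of this group, and its value on this map is $\det(w)(-1)^{\la2\rho',\gamma\ra}$. As $\rho'\in P$, the claim follows.

Hence $\sum_w\det(w)\theta_{w\lambda}$ is non-zero. It is anti-invariant, so it vanishes on every $T_\alpha$. By $(*)$ we get an effective divisor of class $kH_d-j\delta$ with $j\geq1$, not containing $\Sigma$. Its square is negative, so it has a prime exceptional component. This component is a multiple of a reflective vector $v=k'H_d-j'\delta$ with $1\leq k'\leq k$ and $j'\geq1$. Since $q(v)$ divides $2(v,f)=2k'$, we have
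$$2k\geq2k'\geq-q(v)=2hj'^2-2dk'^2\geq2h-2dk^2=2k.$$
Thus $k'=k$ and $j'=1$.
\end{proof}

\subsection{A divisor swept out by curves in type $E_7$}
\begin{prop}\label{E7}
Let $\Phi=E_7$. There is a principally polarized abelian surface $(A,\Theta)$ with $\NS(A)=\Z\Theta$ such that $4\Theta-\delta$ is proportional to a prime exceptional divisor of $Y$.
\end{prop}

We obtain $A$ as the Prym variety of a $W$-cover of $\Pj^1$, in the sense of \cite{Kan}. The degeneration in which the branch points collide in pairs is used for $E_6$ in \cite{ADFIO}.

\subsubsection*{Nine roots}
In Schl\"afli's notation, consider the following lines $\ell_0,\dots,\ell_8$ on a cubic surface:
$$a_1,\ b_4,\ a_2,\ c_{12},\ c_{34},\ c_{25},\ b_2,\ a_3,\ b_5.$$
Two of them meet exactly when their indices differ by $\pm1$ or $\pm3$ modulo $9$. Blow up one more point and subtract the exceptional class from each $\ell_i$. This gives roots $\alpha_i$ of $E_7$, indexed by $\Z/9$, such that for $i\neq j$
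$$\la\alpha_i,\alpha_j\ra=1\ \text{ if }\ j-i\in\{\pm2,\pm4\},\qquad\la\alpha_i,\alpha_j\ra=0\ \text{ otherwise}.$$
The Gram matrix is circulant. Its kernel $N\subset\Z^9$ consists of the $3$-periodic vectors of sum zero. So the $\alpha_i$ span $Q_\R$, and $N$ is the lattice of their relations. Let $g_i\in N^*$ be the $i$-th coordinate. It depends only on $i$ modulo $3$, and in a suitable basis $\det(g_i,g_{i+1})=1$ for all $i$.

\begin{lemma}\label{laplace}
For general $t_0,\dots,t_8\in\C$, the endomorphism $L$ of $\C^9$ given by
$$(Lc)_i=\sum_{j\neq i}\det(g_i,g_j)\la\alpha_i,\alpha_j\ra\frac{c_i-c_j}{t_i-t_j}$$
has rank at least $7$.
\end{lemma}

\begin{proof}
The terms with $i\equiv j\pmod3$ vanish, so we may specialize $t_i$ to the residue of $i$ in $\{0,1,2\}$. Then $L$ preserves the subspace $c_{i+3}=\zeta c_i$ for each cube root of unity $\zeta$. In the coordinates $c_0,c_1,c_2$, the matrix of $-2L$ on this subspace is
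$$\begin{pmatrix}2&-4&2\\-4&8&-4\\2&-4&2\end{pmatrix}\ \text{ if }\zeta=1,\qquad
\begin{pmatrix}2&2&-\zeta^2\\2&8&2\\-\zeta&2&2\end{pmatrix}\ \text{ if }\zeta\neq1.$$
The first has rank one and the second has determinant $12$.
\end{proof}

\subsubsection*{The curves}
Choose nine disjoint segments $I_i\subset\C$. Let $C\to\Pj^1$ be the $W$-cover obtained by gluing $|W|$ copies of the slit sphere, using $s_{\alpha_i}$ across $I_i$. We do not need $C$ to be connected. The branch divisor $\mathfrak b$ consists of the $18$ endpoints.

\begin{lemma}\label{prym}
There are a principally polarized abelian surface $(A,\Theta)$ and a $W$-equivariant holomorphic map $\varphi:C\to A\otimes Q$ with $\deg\varphi^*\Theta_T=2|W|$. The two components of $d\varphi$ form a basis of the equivariant $Q_\C$-valued holomorphic $1$-forms on $C$.
\end{lemma}

\begin{proof}
The space $V:=H^1(C,Q_\R)^W$ has dimension $18-2\cdot7=4$. It is a Hodge structure of weight one, polarized by $\frac1{|W|}\int_C\la\,\cdot\wedge\cdot\,\ra$. An equivariant smooth map $\psi:C\to Q_\R/Q$ has a class $[d\psi]\in V$.

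Let $w$ be the annular coordinate on the double cover of a disc around $I_i$, so that the covering involution is $w\mapsto1/w$. We define two kinds of equivariant maps on the sheet $|w|>1$.
\begin{itemize}
\item For $u\in N$, let $\psi_u=u_i\alpha_i\arg(w)/2\pi$ near each $I_i$. This extends to the whole sheet because $\sum u_i\alpha_i=0$.
\item Let $\chi_i=\gamma-\alpha_i/2+\chi(|w|)\alpha_i$ near $I_i$, and $\chi_i=0$ elsewhere. Here $\gamma\in Q$ satisfies $\la\alpha_i,\gamma\ra=1$, the function $\chi$ satisfies $\chi(1/x)=-\chi(x)$, and $\chi=1/2$ near the boundary of the disc.
\end{itemize}
The classes of the $\chi_i$ pair to zero with each other, and $\chi_i$ pairs to $u_i$ with $\psi_u$. Since $u_0,u_1$ are coordinates on $N$, the classes of $\chi_0$, $\chi_1$ and the $\psi_u$ span a unimodular lattice $M\subset V$.

Thus $A:=\Hom(M,\R/\Z)$ is a principally polarized abelian surface. After adding equivariant $Q_\R$-valued functions, the maps representing a basis of $M$ have harmonic differentials. They are then the components of the required map $\varphi$. By construction $\int_C\varphi^*H_T=|W|\,\Theta\cdot H$ for all $H\in H^2(A,\Z)$.
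\end{proof}

Fix two of the branch points and let the other sixteen vary in a small polydisc $S$. Choose a point $p\in C$ over $\infty$. The normalized period matrix $\tau_s$ and the point $\varphi_s(p)$ depend holomorphically on $s\in S$.

\begin{lemma}\label{immersion}
For a suitable choice of the segments, $s\mapsto(\tau_s,\varphi_s(p))$ is an immersion.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the sheaf on $\Pj^1$ of equivariant $Q_\C$-valued holomorphic $1$-forms on $C$. We first choose the segments so that the product
\begin{equation}\label{mult}
H^0(\mathcal E)\otimes H^0(\mathcal E(\infty))\longrightarrow H^0(K_{\Pj^1}^2(\mathfrak b+\infty))\simeq\C^{16}
\end{equation}
is onto. Take $I_i=[t_i-\varepsilon,t_i+\varepsilon]$ with general $t_i$. Near $t_i$, the sheaf $\mathcal E$ is freely generated by a basis of $\alpha_i^\perp dt$ and by $\alpha_i\,dt/\sqrt{(t-t_i)^2-\varepsilon^2}$. This defines a family of vector bundles which extends over $\varepsilon=0$. The limit has no $H^1$, since the $\alpha_i$ span $Q_\C$. So its sections deform, and it suffices to treat $\varepsilon=0$.

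In the limit, the sections of $\mathcal E$ are the forms $\sum u_i\alpha_i\,dt/(t-t_i)$ with $u\in N_\C$, and those of $\mathcal E(\infty)$ are the same forms with $u\in\C^9$. The image of \eqref{mult} consists of the differentials
$$\sum_{i,j}\frac{g_j(y_i)\la\alpha_i,\alpha_j\ra}{(t-t_i)(t-t_j)}\,dt^2,\qquad y_0,\dots,y_8\in N_\C.$$
The nine coefficients $2g_i(y_i)$ of the double poles are arbitrary. They vanish when $g_j(y_i)=c_i\det(g_i,g_j)$ for all $i,j$, and then the coefficient of the simple pole at $t_i$ is $(Lc)_i$. By Lemma \ref{laplace}, the image has dimension $9+7$, as required.

Now take a tangent vector to $S$ in the kernel of the differential, and let $\dot b$ be the velocity of the branch point $b$. Let $\dot\varphi$ be the derivative of $\varphi_s$ with $t$ fixed. The periods are constant to first order, so $\dot\varphi$ is a single-valued equivariant meromorphic map $C\to\C^2\otimes Q$. It vanishes over $\infty$, and $\dot\varphi+\dot b\,d\varphi/dt$ is holomorphic over $b$. For $\eta\in H^0(\mathcal E(\infty))^2$, the residue theorem for $\la\eta,\dot\varphi\ra$ gives
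$$\sum_b\dot b\,\operatorname{Res}_b\frac{\la\eta,d\varphi\ra}{dt}=0.$$
By the surjectivity of \eqref{mult}, the residues at the sixteen moving points can be chosen freely. Hence all $\dot b$ vanish.
\end{proof}

\begin{proof}[Proof of Proposition \ref{E7}]
The fibers of $s\mapsto\tau_s$ have dimension at least $13$, and $s\mapsto\varphi_s(p)$ immerses each of them into the corresponding $14$-fold $T$. The image of $\varphi_s(C_s)$ in $X$ is a rational curve, and $X$ is not uniruled. So the fibers have dimension exactly $13$, and $s\mapsto\tau_s$ is open. Choose a fiber with $\NS(A)=\Z\Theta$, and let $Z\subset T$ be its image.

Let $B$ be an invariant effective divisor of class $k\Theta_T$, with multiplicity at least $j$ along the $T_\alpha$. Each of the $9|W|$ ramification points of $C_s$ maps to some $T_\alpha$. If $2k<9j$, then $B$ contains $\varphi_s(C_s)$ by Lemma \ref{prym}, and so it contains $Z$. Hence $k\Theta-j\delta\notin\Mov^\circ(Y)$ when $2k<9j$.

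The closed movable cone is therefore spanned by $\Theta$ and a class $c\Theta-\delta$ with $c\geq9/2$. This class has positive square, so it is orthogonal to a prime exceptional divisor. Let $k\Theta-j\delta$ be the corresponding reflective vector, with $k,j>0$. Then $k/j=18/c\leq4$, and
$$4j^2\leq36j^2-2k^2\leq2k\leq8j.$$
So $j\leq2$. The case $j=2$ forces $k=8$, which is not primitive. Hence $j=1$ and $k=4$.
\end{proof}

\section{Monodromy orbits}\label{orbits}
Let $\Gamma$ be the group generated by $SO^+(U^3)$, $R_\delta$ and $R_{he-\delta}$. By Propositions \ref{inherited} and \ref{elliptic}, it is contained in $\Mon^2(Y)$. We write the elements of $\Lambda^*$ as
$$z=(C;m):=C-\tfrac m{2h}\delta,\qquad C\in U^3,\quad m=(z,\delta)\in\Z,$$
and we put $\Delta(z):=-2h\,q(z)$. Thus $\Delta(z(d,m))=m^2-4hd$.

\begin{prop}\label{orbit}
The $\Gamma$-orbit of a primitive class $z=(C;m)\in\Lambda^*$ is determined by $\Delta(z)$ and by $\pm m$ modulo $2h$. It contains a class $z(d,m')$ with $0\leq m'\leq h$.
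\end{prop}

\begin{proof}
For every primitive isotropic $e'\in U^3$, the group $\Gamma$ contains
$$t_{e'}:=R_\delta R_{he'-\delta}:\ (C;m)\longmapsto\big(C+(hC\cdot e'-m)e';\ m-2hC\cdot e'\big).$$
Move $C$ into the first copy of $U$, and apply $t_{e'}$ with $e'$ in the second copy. This replaces $C$ by the primitive vector $C-me'$, which we can move to some $H_d$. Then $t_{\pm f}$ changes $m$ by $\mp2h$ and keeps $C$ of the form $H_{d'}$, while $R_\delta$ changes the sign of $m$. Finally, $d$ is determined by $m$ and $\Delta$.
\end{proof}

\begin{cor}\label{lower}
The group $\Mon^2(Y)$ contains every $g\in O^+(\Lambda)$ with $\kappa(g)\in K_\Phi$, and every element of $K_\Phi$ is of the form $\kappa(g)$.
\end{cor}

\begin{proof}
The character $\kappa$ is trivial on $\Gamma$. Conversely, let $g\in O^+(\Lambda)$ with $\kappa(g)=1$. By Proposition \ref{orbit}, applied to $\delta/2h$, we can multiply $g$ by an element of $\Gamma$ so that it fixes $\delta$. Then $g\in SO^+(U^3)$. So $\Gamma$ is the kernel of $\kappa$ on $O^+(\Lambda)$.

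For $v=kH_d-\delta$ as in Proposition \ref{theta}, the reflection $R_v$ changes $m$ into $m+\frac{2h}k(kC\cdot H_d-m)$. Hence $\kappa(R_v)=2h/k-1$. For the columns of \eqref{table}, these numbers are $h-1$, $7$, $17$, $11$, $19$ and $29$.
\end{proof}

\begin{cor}\label{minimal}
Theorem \ref{mainwall} (i) holds, except possibly for the sharpness of the bound. Moreover, assume that $z(0,m)$ is a wall class, with $m\geq1$, and let $g\in\Mon^2(Y)$. Then $\pm u(g)m$ is not congruent modulo $2h$ to any $m'$ with $0\leq m'<m$.
\end{cor}

\begin{proof}
The first statement follows from Propositions \ref{orbit} and \ref{elliptic} (ii). If the second failed, then $z(0,m)$ would be monodromy equivalent to $z(d,m')$ with $4hd=m'^2-m^2<0$.
\end{proof}

\begin{lemma}\label{reflective}
A negative class $z=z(d,m)$ is proportional to a reflective vector if and only if $\Delta(z)$ divides both $4h$ and $2m$.
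\end{lemma}

\begin{proof}
We have $R_z(x)=x+\frac{4h}{\Delta}(x,z)z$ and $(f,z)=1$. So the condition is $\frac{4h}\Delta z\in\Lambda$.
\end{proof}

\section{The walls of the Lagrangian fibration}\label{walls}
We return to $A=E\times E'$, with $E$ very general and not isogenous to $E'$. Then $\NS(Y)_\Q$ is spanned by $e$, $f$ and $\delta$, and $e$ defines the fibration $Y\to B:=(E'\otimes Q)/W$. Fix a large integer $b\geq h$, and set
$$D_g:=f+be-g\delta,\qquad g\in\Q,\quad0<g<\tfrac12.$$

\begin{lemma}\label{segment}
Let $m$ be the denominator of $g$. The class $D_g$ is ample on a minimal model of $Y$ if and only if $z(0,m)$ is not a wall class. This model then maps to $B$.
\end{lemma}

\begin{proof}
Let $z=(ke+lf;n)$ be a primitive wall class orthogonal to $D_g$. Then $k=gn-lb$, so
$$\Delta(z)=(n-2hgl)^2+4hl^2(b-hg^2).$$
By Corollary \ref{minimal}, $\Delta(z)\leq h^2$. Hence $l=0$ and $g=k/n$. So $z=\pm(mge;m)$, which is $\Gamma$-equivalent to $z(0,m)$. This class is not exceptional, by Lemma \ref{reflective} and because $m\geq3$. Since $D_g$ is ample for small $g$, all the $D_g$ lie in $\Mov^\circ(Y)$. The first statement now follows from Theorem \ref{general} (iv).

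The model does not change when $b$ increases, so $e$ is nef on it. By the negativity lemma, the pull-backs of $e$ from $Y$ and from the model to a common resolution agree. Hence the model maps to $B$.
\end{proof}

\subsection{Parabolic subsystems}
\begin{lemma}\label{levi}
Let $\Phi_1\subset\Phi$ be given by a connected subdiagram of rank at least two, and let $m\geq3$. If $z(0,m)$ is a wall class for $\Phi_1$, then it is a wall class for $\Phi$.
\end{lemma}

\begin{proof}
Objects attached to $\Phi_1$ carry the index $1$. Let $Q_2:=Q_1^\perp\subset Q$ and $T_2:=A\otimes Q_2$. Let $B^\circ\subset B_1\times(E'\otimes Q_2)$ be the open set of classes of points $(y_1,y_2)$ such that the stabilizer of $y_1+y_2$ in $W$ lies in $W_1$. It is \'etale over $B$. It surjects onto $B_1$, because $W_1$ is the pointwise stabilizer of $Q_2$. Over $B^\circ$, the variety $X_1\times T_2$ is the \'etale cover of $X\times_BB^\circ$ obtained by pulling back the isogeny $E\otimes Q_2\to E\otimes(Q/Q_1)$.

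Assume that $z(0,m)$ is not a wall class for $\Phi$, and let $Y'\to B$ be the model on which $D_{1/m}$ is ample. The rational map from $Y'\times_BB^\circ$ to the abelian variety $E\otimes(Q/Q_1)$ is a morphism, since $Y'$ has rational singularities. Pulling back the same isogeny gives a variety $Z$, projective over $B^\circ$. It is isomorphic in codimension one to $Y_1\times T_2$ over $B^\circ$, and $D_g$ is relatively ample on it for all $g$ near $1/m$.

Let $Y_1^\pm$ be the models of $Y_1$ for $g$ slightly above and slightly below $1/m$. By the uniqueness of relative ample models, both $Y_1^\pm\times T_2$ agree with $Z$ over $B^\circ$. As $B^\circ\to B_1$ is smooth and onto, the birational map $Y_1^+\dashrightarrow Y_1^-$ is an isomorphism. So $z(0,m)$ is not a wall class for $\Phi_1$.
\end{proof}

\subsection{An asymptotic order of vanishing}
Consider the invariant effective $\Q$-divisors on $T$ of class $(f+be)_T$, with multiplicity at least $g$ along the $T_\alpha$. Let $\mu(g)$ be the infimum of their multiplicities along $(E\otimes Q)\times\{0\}$.

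\begin{lemma}\label{affine}
If $D_g$ is ample on a minimal model $Y'$, then $\mu$ is affine near $g$.
\end{lemma}

\begin{proof}
The multiplicity along $(E\otimes Q)\times\{0\}$ induces a divisorial valuation $\nu$ of $\C(Y)$. By $(*)$, $\mu(g)-g\nu(\Sigma)/2$ is the infimum of $\nu(D)$ over the effective $\Q$-divisors $D$ on $Y$ of class $D_g$. Let $D'$ be the transform of $D$ on $Y'$. The difference $\nu(D)-\nu(D')$ is a linear function of the class of $D$. The infimum of $\nu(D')$ is zero as long as $D_g$ is ample on $Y'$.
\end{proof}

An affine root is a function $a=\la\alpha,\cdot\ra+l$ on $Q_\R$, with $\alpha\in\Phi$ and $l\in\Z$. It is positive if $l>0$, or if $l=0$ and $\alpha>0$.

\begin{lemma}\label{bound}
Let $\mathcal A$ be a set of positive affine roots with pairwise non-proportional linear parts. Let $t_a\in[0,1]$ be such that $\sum_{a\in\mathcal A}t_aa$ is a constant $c$. Then $\mu(g)\geq g\sum t_a-c$.
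\end{lemma}

\begin{proof}
Take a divisor as in the definition of $\mu(g)$. Some multiple of it, by an integer $k$ with $j:=kg\in\Z$, is cut out by an invariant section. Let $F(x,y)$ be the leading term of this section along $(E\otimes Q)\times\{0\}$. It is a theta function of level $k$ in $x$, and a homogeneous polynomial of some degree $n$ in $y\in Q_\C$. It is $W$-invariant. It vanishes to order $j$ where $\la\alpha,x\ra\in\Z+\tau\Z$ and $\la\alpha,y\ra=0$, with $\tau$ the period of $E$. We have to bound $n/k$.

Write $F$ in the basis
$$\theta_\lambda(x)=\sum_{\lambda'\in\lambda+kQ}\exp2\pi i\Big(\frac{\la\lambda',\lambda'\ra}{2k}\tau+\la\lambda',x\ra\Big),\qquad\lambda\in P/kQ.$$
The conditions on $F$ are linear, and their coefficients are convergent power series in a root of $e^{2\pi i\tau}$. Since $\tau$ is very general, they have a non-zero solution with coefficients of the same kind. So we may let $\tau$ vary and write
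$$F=\sum_{\lambda\in P,\ p}c_{\lambda,p}(y)\exp2\pi i\big(\la\lambda,x\ra+p\tau\big),$$
where $p$ is bounded below and has bounded denominator. Choose $c_{\lambda,p}\neq0$ with $p$ minimal, and then with $\lambda$ of maximal height. Put $\xi:=\lambda/k$.

Let $a=\la\alpha,\cdot\ra+l$ be a positive affine root. Consider the terms with indices $(\lambda+s\alpha,p-sl)$, $s\in\Z$. They vanish for $s>0$, by the choice of $(\lambda,p)$. The invariance of $F$ under $W$, together with the form of the $\theta_\lambda$, shows that the set of non-zero terms is symmetric under $s\mapsto-ka(\xi)-s$. Up to a monomial, their sum is therefore a polynomial of degree at most $ka(\xi)$ in $u:=\exp2\pi i(\la\alpha,x\ra-l\tau)$.

Since $\alpha$ is primitive in $P$, two exponentials agree on the locus $\la\alpha,x\ra=l\tau$ only if their indices differ by an integer multiple of $(\alpha,-l)$. So the vanishing condition holds separately for this polynomial, which lies in the ideal $(u-1,\la\alpha,y\ra)^j$. Expanding it in powers of $u-1$, we see that all its coefficients are divisible by $\la\alpha,y\ra^{j-ka(\xi)}$ whenever this exponent is positive. In particular this holds for $c_{\lambda,p}$. Hence
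$$\frac nk\geq\sum_{a\in\mathcal A}\max\big(0,g-a(\xi)\big)\geq\sum_{a\in\mathcal A}t_a\big(g-a(\xi)\big)=g\sum t_a-c.\qedhere$$
\end{proof}

\begin{prop}\label{exist}
The class $z(0,h)$ is a wall class. So is $z(0,m)$ for $m=9$ in type $E_6$, for $m=14$ in type $E_7$, and for $m=15,20,24$ in type $E_8$.
\end{prop}

\begin{proof}
Let $a_i$ be the simple affine roots and $n_i$ their marks, so that $\sum n_ia_i=1$ and $\sum n_i=h$. We name the nodes of the extended diagram of $E_8$ by their marks: it is the chain $1,2,3,4,5,6,4',2'$, with $3'$ attached to $6$. We choose a set $J$ of pairwise non-adjacent nodes with $\sum_{i\notin J}n_i=m$:
\begin{itemize}
\item $J=\emptyset$ for $m=h$;
\item $J$ consists of the branch node for $m=9,14,24$;
\item $J=\{4,6\}$ for $m=20$, and $J=\{3,5,4',3'\}$ for $m=15$.
\end{itemize}
Let $\xi_0$ be the point with $a_i(\xi_0)=0$ for $i\in J$ and $a_i(\xi_0)=1/m$ for $i\notin J$.

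\emph{Upper bound.} Consider the theta function $\theta_{m\xi_0}$ of level $m$. Its stabilizer in $W$ is generated by the commuting reflections in the linear parts $\alpha_i$ of the $a_i$, $i\in J$. As $b$ is large, there is a theta function $G$ of level $mb$ on $E'\otimes Q$ with leading term $\prod_{i\in J}\la\alpha_i,y\ra$ at the origin. The antisymmetrization of $\theta_{m\xi_0}(x)G(y)$ vanishes on all the $T_\alpha$, and it has order exactly $|J|$ along $(E\otimes Q)\times\{0\}$. Hence $\mu(1/m)\leq|J|/m$.

\emph{Lower bound.} Let $\mathcal A$ consist of the $a_i$, and of the $a_i+a_j$ for the edges $ij$ with one end in $J$. These roots take the values $0$ or $1/m$ at $\xi_0$, so their linear parts are pairwise non-proportional. Given $c$ and edge weights $t_{ij}$, put $t_i:=cn_i-\sum_jt_{ij}$, so that $\sum t_aa=c$. Assume that all the weights lie in $[0,1]$ and that $t_i=1$ for $i\in J$. Evaluating at $\xi_0$ gives $\sum t_a=|J|+cm$. By Lemma \ref{bound},
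\begin{equation}\label{support}
\mu(g)\geq|J|g+c(mg-1).
\end{equation}

Such weights exist for all $c$ in some open interval. If $J=\emptyset$, take any small $c>0$. If $J$ consists of the branch node, whose mark $n_*$ is larger than all the others, take $c$ slightly above $1/n_*$ and give one edge the weight $cn_*-1$. In the two remaining cases take the following values, with the other edge weights equal to zero:
$$\begin{array}{lll}
m=20:&c=\frac6{20},&(t_{34},t_{56},t_{64'})=\frac1{20}(4,11,5);\\[3pt]
m=15:&c=\frac9{20},&(t_{34},t_{45},t_{56},t_{64'},t_{63'})=\frac1{20}(7,11,14,16,7).
\end{array}$$
Then $t_i=1$ on $J$ and $0<t_i<1$ off $J$. So $c$ can be varied slightly, by adjusting one edge at each node of $J$.

The lines \eqref{support} have different slopes, and they all touch the graph of $\mu$ at $g=1/m$. So $\mu$ is not affine near $1/m$. We conclude by Lemmas \ref{affine} and \ref{segment}.
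\end{proof}

\section{Determining the monodromy group and the exceptional classes}\label{end}
\begin{proof}[Proof of Theorem \ref{mainwall}]
Part (i) follows from Corollary \ref{minimal} and Proposition \ref{exist}, since $q(z(0,h))=-h/2$. For (ii), the divisors of the degrees are the following.
$$\begin{array}{ll}
A_r:\ \ m\leq r+1;&D_r:\ \ m\leq r,\text{ and all even }m\leq2r-2;\\
E_6:\ \ 1,\dots,6,8,9,12;&E_7:\ \ 1,\dots,10,12,14,18;\\
\multicolumn{2}{l}{E_8:\ \ 1,\dots,10,12,14,15,18,20,24,30.}
\end{array}$$
The classes $z(0,1)$ and $z(0,2)$ are $\Gamma$-equivalent to multiples of $\delta$ and $he-\delta$. Every other $m$ in the list is covered by Proposition \ref{exist} for some connected subdiagram. By Lemma \ref{levi}, all of them give wall classes.

Conversely, let $z(0,m)$ be a wall class. We use Corollaries \ref{lower} and \ref{minimal}. First $m\leq h$, which settles type $A$. For $D_r$ with $r$ even and for $E_7$, an odd $m$ satisfies $(h-1)m\equiv h-m\pmod{2h}$, so $m\leq h/2$. For $E_6$, multiplication by $\pm7$ takes $7,10,11$ to $1,2,5$. For $E_8$, suitable elements of $\pm K_\Phi$ take
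$$11,13,16,17,19,21,22,23,25,26,27,28,29\quad\text{to}\quad1,7,4,7,1,9,2,7,5,14,3,8,1.$$
There remain $m=16$ for $E_7$, and odd $m>r$ for $D_r$ with $r$ odd. They are excluded by Lemma \ref{levi}, applied to $E_7\subset E_8$ and to $D_r\subset D_{r+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainmon}]
Let $g\in\Mon^2(Y)$ and $u:=u(g)$. Since $g$ preserves the discriminant form, $u^2\equiv1\pmod{4h}$. We claim that $u\in\pm K_\Phi$.

In type $E$, every solution of this congruence lies in $\pm K_\Phi$. In type $A$, let $m\in[1,h]$ be congruent to $\pm u$ modulo $2h$. Then $z(0,m)$ is a wall class and $um\equiv\pm1$, so $m=1$ by Corollary \ref{minimal}. In type $D$, let $m\in[2,h]$ be the even integer congruent to $\pm2u$. In the same way $m=2$, so $u\equiv\pm1\pmod h$. Moreover $(h-1)^2\equiv1\pmod{4h}$ only if $r$ is even. This proves the claim.

Suppose that $\kappa(g)\notin K_\Phi$. As $\kappa(R_{e-f})=-1$, we get $\kappa(gR_{e-f})\in K_\Phi$. By Corollary \ref{lower}, $R_{e-f}$ is then a monodromy operator, which contradicts Proposition \ref{elliptic} (iii). The other inclusion is Corollary \ref{lower}. In type $E$, the image of $\kappa$ is $\pm K_\Phi$, so the index is two.
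\end{proof}

\begin{proof}[Proof of Theorem \ref{mainexc}]
(i) By Proposition \ref{orbit} and Lemma \ref{reflective}, we have to examine the classes $z(d,m)$ with $0\leq m\leq h$ for which $\Delta=m^2-4hd$ is positive and divides $4h$ and $2m$. If $d<0$, then $\Delta\geq4h$, which forces $z=e-f$. This class has square $-2$, and it is not exceptional by Proposition \ref{elliptic} (ii).

If $d\geq0$, then $m\geq1$ and $\Delta\leq2h$. So $\Delta$ is the residue of $m^2$ modulo $4h$. The solutions are:
$$\begin{array}{c|l|l|l}
&m\text{ with }\Delta=1&m\text{ with }\Delta=4&\text{other pairs }(d,m)\\\hline
E_6&1,7&2,10&(1,8)\\
E_7&1,17&2&(1,9),\ (4,18)\\
E_8&1,11,19,29&2,22&(1,12),\ (3,20),\ (7,30)
\end{array}$$
Each entry in the first two columns lies in a single orbit of $\pm K_\Phi$. So these classes are monodromy equivalent to multiples of $\delta$ and of $he-\delta$. The last column gives the classes listed in the theorem, which are exceptional by Propositions \ref{theta} and \ref{E7}. None of these reflective vectors has square $-2$.

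(ii) The two conditions are invariant under $\Mon^2(Y)$, because $u(g)\equiv\pm1\pmod h$. By Proposition \ref{orbit}, we may assume that $v$ is of type $(1,1)$ on $Y=Y_\Phi(A)$, with $A=E\times E'$. Let $S$ be the Kummer surface of $A$, and let $\Pi\subset H^2(S,\Z)$ be the saturation of the span of its sixteen exceptional curves. Non-zero vectors of $\Pi^*$ have square at most $-2$: a vector of $\Pi^*$ with a half-integral coordinate has at least four of them.

The inclusion $Q\subset\Z^r$ presents $\Sym^r(A/{\pm1})$ as the quotient of $X$ by $G=A[2]\times\Z/2$. This group acts symplectically on $Y$ and trivially on $\Lambda$. The birational map $S^{[r]}\dashrightarrow Y/G$ contracts the sixteen divisors which span $\Pi_\Q$, and is otherwise an isomorphism in codimension one. It induces a map $p:H^2(S^{[r]},\Z)\to\Lambda$ with kernel $\Pi$, which preserves effectivity. This map sends $\Pi^\perp\simeq U(2)^3\oplus\Z\delta_S$ bijectively onto $2H^2(A,\Z)\oplus\Z\delta$ and multiplies its form by two. By Theorem \ref{K3}, the classes in (ii) are exactly the images of the primitive exceptional classes which lie in $\Pi^\perp$.

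Assume that $v$ is exceptional. By Theorem \ref{general} (iii), we may assume that it is proportional to a prime exceptional divisor. This divisor is rigid, hence $G$-invariant. So it comes from a prime divisor of $S^{[r]}$, proportional to a primitive class $w$. The projection of $w$ to $\Pi^\perp_\Q$ has negative square. Hence $w$ is exceptional, and its component $w_\Pi\in\Pi^*$ satisfies $w_\Pi^2>w^2$. Either $w^2=-2$, or $w^2=2-2r$ and $w_\Pi\in(r-1)\Pi^*$. In both cases $w_\Pi=0$, so $v$ is as stated.

Conversely, let $v$ be as stated. By Theorem \ref{K3}, $v$ is $\Q$-effective up to sign, and so are all its images under the reflection group of Theorem \ref{general} (iii). Hence none of them is orthogonal to a class of $\Mov^\circ(Y)$. So $v^\perp$ meets no chamber, and $v$ is exceptional.
\end{proof}

\section{Applications}\label{appl}
\subsection{A Torelli theorem in type $E$}
\begin{cor}
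Let $\Phi$ be of type $E$. The projective deformations $Y'$ of $Y$ for which $H^2(Y'_{\rm reg},\Z)/{\rm torsion}$ lies in a given Hodge isometry class form at most two birational classes.
\end{cor}

\begin{proof}
Fix one such variety $Y_0$. For any other $Y'$, choose a Hodge isometry with $Y_0$. After a change of sign, it differs from a parallel transport operator by an element of $O^+(\Lambda)$. By Theorem \ref{general} (i), two varieties which give the same element of $O^+(\Lambda)/\Mon^2(Y)\simeq\Z/2$ are birational.
\end{proof}

\subsection{Vanishing of theta functions along the root subtori}
\begin{cor}
Let $\Phi=E_r$, and let $(A,\Theta)$ be principally polarized with $\NS(A)=\Z\Theta$. If an effective divisor on $A\otimes Q$ of class $k\Theta_T$ has multiplicity at least $j$ along every $T_\alpha$, then $k\geq(r-3)j$. Equality holds for some non-zero divisor.
\end{cor}

\begin{proof}
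Replacing the divisor by the sum of its $W$-translates, we may assume that it is invariant. By Theorem \ref{general} (iii), the movable cone of $Y$ is the same for all such $A$. So $(r-3)\Theta-\delta$ is proportional to a prime exceptional divisor, by Propositions \ref{theta} and \ref{E7}. Since $Y$ has Picard rank two, this divisor and $\Sigma$ span the effective cone. We conclude by $(*)$.
\end{proof}

\end{document}
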